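\documentclass[draftcls,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\e{\mathbb{E}}
\def\ds{\mathsf{DSBS}}
\def\ma{\mathcal{A}}
\def\tv#1{\left\|#1\right\|_1}
\def\ip#1{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}
\title{Distributed Source Simulation without a Common Part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two nodes that observe correlated i.i.d.\ sequences and must generate i.i.d.\ copies of a given pair of random variables without communicating. Berg, Shayevitz, Kim and Wang conjectured that when the observations have no G\'acs--K\"orner common part, nothing is gained over symbol-by-symbol processing. We show that the conjecture fails for every such source whose components are dependent. We prove inner and outer bounds on the number of target samples that can be generated per source sample. For weakly dependent targets this rate is unbounded, and the bounds agree up to a constant factor. As the two observations become identical, the bounds meet at the entropy of the source divided by Wyner's common information of the target, for every dependent target with full support. The inner bound applies a soft-covering argument to a random binning that is stable under noise.
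\end{abstract}

\section{Introduction}
Two nodes with enough common randomness can generate any joint distribution without communication. Wyner \cite{wyner} found the rate of common randomness that is needed. Often the nodes have only correlated observations: node $A_1$ sees $U^n$, node $A_2$ sees $V^n$, and the pairs $(U_i,V_i)$ are i.i.d. If $U$ and $V$ have a common part, that is, a nonconstant random variable that is a function of each, the nodes can run Wyner's code on it. Otherwise they cannot agree reliably on even one random bit \cite{gk,wits}. This is already the case when $V$ is a copy of $U$ with arbitrarily small noise.

Berg, Shayevitz, Kim and Wang \cite{berg} asked which i.i.d.\ pairs $(X^n,Y^n)$ can be generated from $(U^n,V^n)$ with vanishing divergence. They gave a single-letter sufficient condition. In the absence of a common part it reduces to a scalar Markov chain $X-U-V-Y$, and they conjectured that this condition is then also necessary. As evidence, they showed that a successful simulation of one doubly symmetric binary source from another, with nearly the same parameter, is nearly scalar.

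We disprove this conjecture, and we bound the best simulation rate from both sides. Three special cases are of interest.
\begin{itemize}
\item If the target is within order $\sigma$ of a product distribution, every dependent source yields order $1/\sigma$ target samples per source sample. Perfect common randomness gives the same order. This refutes the conjecture for every dependent source without a common part.
\item As the noise between $U$ and $V$ vanishes, the rate tends to Wyner's noiseless rate, provided that the target has full support. Thus the discontinuity of the G\'acs--K\"orner common information does not carry over to simulation.
\item From a doubly symmetric binary source with correlation $\rho$ to one with correlation $\sigma\in(\rho^2,\rho]$, the rate is exactly one. So scalar processing is optimal in this whole range.
\end{itemize}

We present our inner bound in the same outline as the achievability proof of Haddadpour, Yassaee, Gohari and Aref for coordination via a relay \cite{relay}, which uses output statistics of random binning \cite{osrb}. There, an ideal protocol is compared with a real one that is assisted by extra common randomness. The extra randomness is shown to be almost independent of the outputs, and is then frozen. In \cite{relay} the nodes recover a shared sequence from the messages of the relay. Here there are no messages, and uniformly random binning would destroy the correlation between $U^n$ and $V^n$. We therefore bin with random polynomials of bounded degree, which keep part of the correlation. This creates a second difficulty. The empirical correlation of the observations fluctuates at order $n^{-1/2}$, neither node can see the fluctuation, and it would be visible in the outputs. We cancel it to first order by combining two degrees with opposite signs.

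Most work on simulation without communication concerns a single target sample and an unlimited number of source samples \cite{ka,gks,dmn}; see the survey \cite{stw}. Rates have been determined for a variant with a security requirement \cite{kmn}. Several of our tools are borrowed. Codes built from polynomials of fixed degree go back to Sourlas \cite{sourlas}. Realizing a polynomial with coefficients of both signs as an inner product of tensor powers is Krivine's device \cite{krivine}. Truncating the likelihood ratio is the usual proof of soft covering \cite{cuff}, and second-moment bounds in terms of overlaps are standard for spiked tensors \cite{mrz}. Our spectral outer bound extends to approximate simulation a consequence of the singular value inequalities of Kang and Ulukus \cite{ku}. It uses the Borsuk--Ulam theorem in the way that is familiar from nonlinear approximation \cite{dhm}.

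Section II sets up the problem and Section III states the results. Sections IV and V prove the inner and outer bounds, respectively.

\section{Definitions}
\subsection{Notation}
Source and target alphabets are finite, and all marginal pmfs have full support. Logarithms are natural. We write $q^m$ for the i.i.d.\ pmf and $q_{\min}$ for the smallest entry of $q$. A joint pmf is \emph{dependent} if it is not the product of its marginals. Wyner's common information of $q(x,y)$ is
\[
C(q)=\min_{X-W-Y} I(W;XY).
\]
The minimum is attained with $|\mathcal W|\le|\mathcal X||\mathcal Y|$ \cite{wyner}, so $C$ is lower semicontinuous by compactness. The doubly symmetric binary source $\ds(\rho)$ is the pmf $(1+\rho uv)/4$ on $\{\pm1\}^2$. It has no common part when $|\rho|<1$.

The singular values of the matrix $p(u,v)/\sqrt{p(u)p(v)}$ are $1=\rho_0(p)\ge\rho_1(p)\ge\cdots$, and we put
\[
N_p(t)=|\{i\ge1:\rho_i(p)>t\}|.
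\]
For $|t|<1$, $\mu_t$ is the law of $\Gamma=(G_1,G_2)\in\mathbb R^\ell\times\mathbb R^\ell$ whose $\ell$ coordinate pairs are independent standard Gaussian pairs with correlation $t$.

\subsection{Problem Statement}
Let $(U^n,V^n)\sim p^n$, and let $q(x,y)$ be a dependent target pmf. The nodes may randomize privately, but they have no common randomness and do not communicate. An $(n,m)$ \emph{simulation code} consists of
\begin{itemize}
\item a conditional pmf at node $A_1$ that maps $U^n$ to $X^m$;
\item a conditional pmf at node $A_2$ that maps $V^n$ to $Y^m$.
\end{itemize}

\begin{definition}
A rate $R$ is achievable if there are $(n,m)$ codes, with $m=\lceil nR\rceil$, whose output pmfs satisfy
\[
\lim_{n\to\infty}D(p_{X^mY^m}\|q^m)=0.
\]
The simulation capacity $R^*(p,q)$ is the supremum of the achievable rates.
\end{definition}

Discarding outputs cannot increase the divergence, so all rates below $R^*(p,q)$ are achievable.

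\begin{definition}
The target $q$ is \emph{scalar} for $p$ if some $(1,1)$ code has output pmf exactly $q$.
\end{definition}

The conjecture of \cite{berg} states that if $p$ has no common part, then $R=1$ is achievable only for scalar targets.

\section{Main Results}
Call $(\phi,\psi)$ a \emph{feature pair} for $p$ if $\phi(U)$ and $\psi(V)$ are real, have mean zero and variance one, and $\rho=\e[\phi(U)\psi(V)]>0$. Every dependent $p$ has a feature pair. Let $B$ be the largest value of $|\phi|$ and $|\psi|$. For $0<\eta\le1$ define
\[
J(\eta)=\min\{I(A;A'):|\e[AA']|\ge\eta\},
\]
where each of $A$ and $A'$ has the law of either $\phi(U)$ or $\psi(V)$.

\begin{theorem}[Inner bound]\label{th:in}
Take a feature pair and integers $3\le d<k$, and let
\begin{equation}\label{eq:r}
r=\frac{(k-d)\rho^k}{d+k\rho^{k-d}}\in(0,1).
\end{equation}
Suppose that for some $\ell$ there is a Markov chain $X-G_1-G_2-Y$ with $(G_1,G_2)\sim\mu_r$ and $(X,Y)\sim q$. Write $\Lambda(x,y|g_1,g_2)=\Lambda_1(x|g_1)\Lambda_2(y|g_2)$ for its channel, and put
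\[
\kappa=\sum_{x,y}\frac{\var\Lambda(x,y|G_1,G_2)}{q(x,y)}.
\]
Then for every $\eta\in(0,1]$,
\begin{equation}\label{eq:in}
R^*(p,q)\ge\min\left\{\frac{J(\eta)}{I(G_1G_2;XY)},\ \frac{1-r}{4B^2\kappa\,\eta^{d-2}}\right\}.
\end{equation}
For $\eta=1$ the first term of the minimum can be omitted.
\end{theorem}

\begin{theorem}[Outer bound]\label{th:out}
Every achievable rate satisfies
\begin{align}
R\,C(q)&\le C(p),\label{eq:o1}\\
R\,N_q(t)&\le N_p(t)\qquad\text{for all }t\ge\rho_1(p)^2.\label{eq:o2}
\end{align}
This remains true if we require only $\tv{p_{X^mY^m}-q^m}\to0$.
\end{theorem}

\begin{corollary}[Weakly dependent targets]\label{co:weak}
Let $p$ and $q$ be dependent, and let $q_\sigma=(1-\sigma)q_Xq_Y+\sigma q$. There are constants $c_1,c_2>0$ such that
\[
c_1/\sigma\le R^*(p,q_\sigma)\le c_2/\sigma
\]
for all sufficiently small $\sigma>0$. Explicitly, for $0<\sigma\le\rho^4/11$,
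\begin{equation}\label{eq:dsbs}
\frac{\rho^4}{180\,\sigma}\le R^*(\ds(\rho),\ds(\sigma))\le\frac{\log4}{\sigma}.
\end{equation}
\end{corollary}

\begin{corollary}[The conjecture is false]\label{co:conj}
For every dependent $p$ there is a target $q$ for which $R=1$ is achievable, although $q$ is not scalar. Moreover, no $(n,n)$ code has output pmf exactly $q^n$, for any $n$.
\end{corollary}

To see this, take an integer $h$ with $2^h>|\mathcal U|$. By Corollary \ref{co:weak} there is $\sigma>0$ with $R^*(p,\ds(\sigma))>h$. An $(n,hn)$ code for $\ds(\sigma)$ is an $(n,n)$ code for $q=\ds(\sigma)^h$. The matrix of $q^n$ has rank $2^{hn}$. The output matrix of any code factors through the matrix of $p^n$, so its rank is at most $|\mathcal U|^n$. For example, by \eqref{eq:dsbs}, $p=\ds(0.8)$ and $q=\ds(0.001)^2$ form a counterexample.

\begin{corollary}[Almost identical observations]\label{co:lim}
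Let $K$ be a nonconstant random variable on $\mathcal K$, and let $p_\nu$ be pmfs on $\mathcal K\times\mathcal K$ that converge to the law of $(K,K)$. For every dependent $q$ with full support, the inner and outer bounds meet in the limit:
\[
\lim_{\nu\to\infty}R^*(p_\nu,q)=\frac{H(K)}{C(q)}.
\]
\end{corollary}

This also gives a counterexample in which all four alphabets are binary. Let $q(0,0)=0.85$ and let the other entries be $0.05$. Then $C(q)\le H(X)<\log2$, so $R^*(\ds(\rho),q)>1$ for $\rho$ close to one. A scalar code with $\Pr\{X=1|U=u\}=a(u)$ and $\Pr\{Y=1|V=v\}=b(v)$ would need $\sum_ua(u)=\sum_vb(v)=0.2$. Since $p(u,v)\le\frac12$, it would give $q(1,1)\le0.02$.

\begin{corollary}[A range of exact rates]
If $\rho^2<\sigma\le\rho<1$, then $R^*(\ds(\rho),\ds(\sigma))=1$.
\end{corollary}

Indeed, passing each $U_i$ through a binary symmetric channel achieves rate one, and \eqref{eq:o2} with $t=\rho^2$ gives $R\le1$.

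\begin{remark}
Corollary \ref{co:lim} needs the assumption on the support of $q$. If $p$ has full support, reverse hypercontractivity \cite{mos} gives $\Pr\{X_1=x,Y_1=y\}\ge(\Pr\{X_1=x\}\Pr\{Y_1=y\})^c$ for every code, with $c<\infty$ depending only on $p$. A target with a zero entry therefore has capacity zero. We do not determine $R^*(p,q)$ for general pairs.
\end{remark}

\section{Achievability}
We first collect the Gaussian facts that we need. We then prove Theorem \ref{th:in} and deduce Corollaries \ref{co:weak} and \ref{co:lim}.

\subsection{Review of Gaussian Estimates}
\begin{lemma}\label{le:g}
\begin{enumerate}
\item For bounded measurable $h$, the map $t\mapsto\int h\,d\mu_t$ is Lipschitz on compact subsets of $(-1,1)$.
\item Let $\Gamma$ and $\Gamma'$ be jointly Gaussian, with nonsingular covariance matrices $\Sigma,\Sigma'$ and cross-covariance matrix $\Sigma_\times$. For bounded measurable $h$,
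\[
|\cov(h(\Gamma),h(\Gamma'))|\le\|\Sigma^{-1/2}\Sigma_\times\Sigma'^{-1/2}\|_{\mathrm{op}}\sqrt{\var h(\Gamma)\var h(\Gamma')}.
\]
\item Standard Gaussian variables with correlation $t$ satisfy $\e[\sgn G_1\sgn G_2]=\frac2\pi\arcsin t$.
\end{enumerate}
\end{lemma}

The first part holds because the $t$-derivative of the density of $\mu_t$ is locally bounded in $L^1$. The second is Gebelein's inequality \cite{gebelein}, applied in canonical coordinates together with the tensorization of maximal correlation \cite{wits}. The third is Sheppard's formula.

\subsection{Proof of Theorem \ref{th:in}}
There are three parts. Part (1) describes an ideal protocol, and a real protocol that uses extra common randomness $F$. Part (2) shows that the two protocols induce almost the same joint law of $F$ and the outputs. Part (3) removes $F$.

Write $z=(x,y)$ and $I=I(G_1G_2;XY)$. Since $\mu_r$ has a positive density, $q_{\min}>0$. Fix $R>0$ below the right side of \eqref{eq:in}, and let $m=\lceil nR\rceil$. Choose $\delta>0$ and $c$ such that
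\begin{equation}\label{eq:choice}
R(I+\delta)<J(\eta),\qquad \frac{2R\kappa}{1-r}<c<\frac1{2B^2\eta^{d-2}}.
\end{equation}
If $\eta=1$, we drop the first condition and take any $\delta>0$.

\emph{Part (1) of the proof: The two protocols.}
Define
\[
\beta=\frac{d\rho^d}{d\rho^d+k\rho^k},\qquad \zeta(t)=(1-\beta)t^d-\beta t^k.
\]
Substitution gives
\begin{equation}\label{eq:flat}
\zeta(\rho)=r,\qquad\zeta'(\rho)=0.
\end{equation}
In particular $0<r\le1-\beta<1$. Let $F$ consist of tensors $F_{ji}\in(\mathbb R^n)^{\otimes d}$ and $F'_{ji}\in(\mathbb R^n)^{\otimes k}$ for $j\in[1:m]$ and $i\in[1:\ell]$. All entries are independent standard Gaussians, and $F$ is independent of the source.

\emph{Protocol A.} Draw $\Gamma_1,\dots,\Gamma_m$ i.i.d.\ from $\mu_r$, independently of $F$, and pass them through $\Lambda$. The output $Z^m$ has pmf $q^m$ and is independent of $F$. The nodes cannot run this protocol.

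\emph{Protocol B.} Both nodes are given $F$.
\begin{itemize}
\item Node $A_1$ scales the vector $(\phi(u_1),\dots,\phi(u_n))$ to a unit vector $\bar u$. Node $A_2$ obtains $\bar v$ from $\psi$ and $v^n$ in the same way. A zero vector is replaced by a fixed unit vector.
\item For each $j$, the nodes compute real-valued bin indices $G_{1j},G_{2j}\in\mathbb R^\ell$, whose $i$th coordinates are
\begin{align*}
G_{1ji}&=\sqrt{1-\beta}\,\ip{F_{ji},\bar u^{\otimes d}}+\sqrt\beta\,\ip{F'_{ji},\bar u^{\otimes k}},\\
G_{2ji}&=\sqrt{1-\beta}\,\ip{F_{ji},\bar v^{\otimes d}}-\sqrt\beta\,\ip{F'_{ji},\bar v^{\otimes k}}.
\end{align*}
\item Independently for each $j$, node $A_1$ draws $X_j$ from $\Lambda_1(\cdot|G_{1j})$ and node $A_2$ draws $Y_j$ from $\Lambda_2(\cdot|G_{2j})$.
\end{itemize}
For $s=(u^n,v^n)$, let $\Gamma_j(s)=(G_{1j},G_{2j})$. Given $F$, the output has the random pmf
\[
P(z^m)=q^m(z^m)L(z^m),\qquad L=\sum_sp^n(s)\lambda_s,\qquad
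\lambda_s(z^m)=\prod_{j=1}^m\frac{\Lambda(z_j|\Gamma_j(s))}{q(z_j)}.
\]
Below, expectations involving $L$ or $\lambda_s$ are taken under Protocol A, in which $F$ and $Z^m\sim q^m$ are independent. Thus $\e\lambda_s=1$, and the divergence between the two laws of $(F,Z^m)$ is
\begin{equation}\label{eq:div}
\e D(P\|q^m)=\e[L\log L].
\end{equation}

\emph{Part (2) of the proof: The induced laws are close.}
We show that \eqref{eq:div} tends to zero. All $O(\cdot)$ and $o(\cdot)$ terms are uniform in the sequences considered.

Let $\ma$ be the set of $s$ whose type is within $n^{-1/3}$ of $p$ in every entry. Hoeffding's inequality gives $p^n(\ma^c)\le2|\mathcal U||\mathcal V|e^{-2n^{1/3}}$. For $s\in\ma$ we have $\ip{\bar u,\bar v}=\rho+O(n^{-1/3})$. Since $\ip{a^{\otimes d},b^{\otimes d}}=\ip{a,b}^d$, the vectors $\Gamma_j(s)$ are i.i.d.\ with law $\mu_{r_s}$, where by \eqref{eq:flat}
\[
r_s=\zeta(\ip{\bar u,\bar v})=r+O(n^{-2/3}).
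\]
Put $q_s(z)=\e\Lambda(z|\Gamma_1(s))$ and $\kappa_s=\sum_z\var\Lambda(z|\Gamma_1(s))/q(z)$. Part 1 of Lemma \ref{le:g} yields
\begin{equation}\label{eq:qs}
q_s=q+O(n^{-2/3}),\qquad\kappa_s=\kappa+o(1).
\end{equation}

The first step is to truncate $L$. Let
\[
L_1=\sum_{s\in\ma}p^n(s)\lambda_s\mathbf 1\{\lambda_s\le e^{m(I+\delta)}\},\qquad L_2=L-L_1\ge0.
\]
The function $M_t(\alpha)=\sum_zq(z)^{-\alpha}\int\Lambda(z|\gamma)^{1+\alpha}d\mu_t(\gamma)$ satisfies $M_r(0)=1$, and the right derivative of $M_r$ at zero is $I$. Fix $\alpha>0$ with $\log M_r(\alpha)<\alpha(I+\delta/2)$. By part 1 of Lemma \ref{le:g}, the same inequality holds for $M_{r_s}$ when $s\in\ma$ and $n$ is large. Hence
\[
\e\big[\lambda_s\mathbf 1\{\lambda_s>e^{m(I+\delta)}\}\big]\le e^{-\alpha m(I+\delta)}M_{r_s}(\alpha)^m\le e^{-\alpha m\delta/2}.
\]
Together with the bound on $p^n(\ma^c)$, this shows that
\begin{equation}\label{eq:L2}
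n\,\e L_2\to0,\qquad\e L_1\to1.
\end{equation}

The next step is to bound $\e L_1^2$, which is a sum over pairs $s,s'\in\ma$. Define the overlap
\[
\omega(s,s')=\max\big\{|\ip{a,a'}|:a\in\{\bar u,\bar v\},\ a'\in\{\bar u',\bar v'\}\big\}\le1,
\]
and let $S,S'$ be independent with pmf $p^n$. We treat large and small overlaps separately.

\emph{Pairs with $\omega>\eta$.} There are none if $\eta=1$, so let $\eta<1$. Each pair contributes at most $p^n(s)p^n(s')e^{m(I+\delta)}$, because the factor for $s'$ is truncated and $\e\lambda_s=1$.

Consider one of the four inner products in $\omega$. The two underlying feature sequences are independent and i.i.d. So a joint type $T$ of these sequences has probability at most $e^{-nI_T(A;A')}$. If $S,S'\in\ma$ and the inner product exceeds $\eta$ in absolute value, then the marginals of $T$ are within $o(1)$ of the true ones, and $|\e_T[AA']|\ge\eta-o(1)$. By compactness, $I_T(A;A')\ge J(\eta)-o(1)$. There are polynomially many types, so these pairs contribute at most
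\[
e^{m(I+\delta)}e^{-n(J(\eta)-o(1))}.
\]
This tends to zero by \eqref{eq:choice}.

\emph{Pairs with $\omega\le\eta$.} Here we drop the truncation. The pairs $(\Gamma_j(s),\Gamma_j(s'))$ are i.i.d.\ over $j$, so
\begin{equation}\label{eq:pair}
\e[\lambda_s\lambda_{s'}]=\left(\sum_z\frac{q_s(z)q_{s'}(z)}{q(z)}+\sum_z\frac{\cov\big(\Lambda(z|\Gamma_1(s)),\Lambda(z|\Gamma_1(s'))\big)}{q(z)}\right)^m.
\end{equation}
By \eqref{eq:qs}, the first sum equals
\[
1+\sum_z\frac{(q_s(z)-q(z))(q_{s'}(z)-q(z))}{q(z)}=1+O(n^{-4/3}).
\]
It is the condition $\zeta'(\rho)=0$ that makes this error $o(1/n)$.

For the second sum, note that the covariance matrices of $\Gamma_1(s)$ and $\Gamma_1(s')$ have smallest eigenvalue $1-r+o(1)$. Their cross-covariance matrix is the Kronecker product of a $2\times2$ matrix and the $\ell\times\ell$ identity. Each of the four entries has the form $(1-\beta)t^d\pm\beta t^k$ with $|t|\le\omega$. The operator norm is therefore at most $2\omega^d$. By part 2 of Lemma \ref{le:g} and the Cauchy--Schwarz inequality, the second sum is at most
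\[
\frac{2\omega^d\sqrt{\kappa_s\kappa_{s'}}}{1-r+o(1)}=\left(\frac{2\kappa}{1-r}+o(1)\right)\omega^d.
\]
From \eqref{eq:choice} and \eqref{eq:pair} we get $\e[\lambda_s\lambda_{s'}]\le\exp(o(1)+cn\omega^d)$ for large $n$. Let $\Omega$ equal $\omega(S,S')$ when $S,S'\in\ma$ and $\omega(S,S')\le\eta$, and zero otherwise. The pairs under consideration then contribute at most $e^{o(1)}\e\exp(cn\Omega^d)$.

For a fixed unit vector $a$, Hoeffding's inequality gives
\[
\Pr\Big\{\Big|\sum_ia_i\phi(U'_i)\Big|\ge x\Big\}\le2e^{-x^2/(2B^2)},
\]
and the same holds for $\psi(V_i')$. On $\ma$, the feature vectors have squared norm $n(1+o(1))$. Conditioning on $S$ and taking a union bound, we obtain
\begin{equation}\label{eq:tail}
\Pr\{n\Omega^2\ge x\}\le8\exp\left(-\frac{(1-o(1))x}{2B^2}\right)\qquad\text{for all }x>0.
\end{equation}
Since $d\ge3$, it follows that $n\Omega^d\to0$ in probability. Also $cn\Omega^d\le c\eta^{d-2}n\Omega^2$, and $c\eta^{d-2}<1/(2B^2)$. So by \eqref{eq:tail}, the variables $\exp(cn\Omega^d)$ have bounded moments of some order greater than one. They are thus uniformly integrable, and their means tend to one. Adding the two kinds of pairs gives
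\begin{equation}\label{eq:L1}
\limsup_{n\to\infty}\e L_1^2\le1.
\end{equation}

The last step is to pass to divergence. The log-sum inequality gives
\[
L\log L\le L_1\log\frac{L_1}{1-1/n}+L_2\log(nL_2).
\]
Using $L_1\log L_1\le L_1^2-L_1$ and $L_2\le L\le q_{\min}^{-m}$, we find
\[
\e[L\log L]\le\e L_1^2-\e L_1-\log(1-1/n)+\e L_2\cdot\log\big(nq_{\min}^{-m}\big).
\]
The left side is nonnegative, so it tends to zero by \eqref{eq:L2} and \eqref{eq:L1}.

\emph{Part (3) of the proof: Removing the extra randomness.}
By \eqref{eq:div}, for each $n$ some value of $F$ has $D(P\|q^m)\le\e[L\log L]$. Fix this value in Protocol B. Node $A_1$ now uses only $U^n$ and private randomness, and node $A_2$ uses only $V^n$ and private randomness. The result is a sequence of $(n,m)$ codes with vanishing divergence. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{co:weak}}
Take any feature pair, $d=3$, $k=4$ and $\eta=1$. Then $r=\rho^4/(3+4\rho)$ lies in $[\rho^4/7,1/7]$. The rows and columns of $q-q_Xq_Y$ sum to zero, so
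\[
q(x,y)-q_X(x)q_Y(y)=\sum_{i=1}^\ell a_i(x)b_i(y)
\]
for some vectors $a_i,b_i$ that each sum to zero. For small $\theta>0$ define the channels
\[
\Lambda_1(x|g)=q_X(x)+\theta\sum_ia_i(x)\sgn g_i,\qquad
\Lambda_2(y|g)=q_Y(y)+\theta\sum_ib_i(y)\sgn g_i.
\]
By part 3 of Lemma \ref{le:g}, their output pmf is $q_\sigma$ with $\sigma=\frac2\pi\theta^2\arcsin r$. Since $\Lambda=q_Xq_Y+O(\theta)$ uniformly, $\kappa=O(\theta^2)=O(\sigma)$. Theorem \ref{th:in} gives $R^*\ge c_1/\sigma$.

For \eqref{eq:dsbs}, take identity features, so that $B=1$. Take $\ell=1$ and
\[
\Lambda=\tfrac14(1+\theta x\sgn g_1)(1+\theta y\sgn g_2).
\]
The required $\theta$ satisfies $\theta^2\le\pi\sigma/(2r)\le11\sigma/\rho^4\le1$, and $\sigma\le1/7$. Therefore
\[
\kappa\le\frac4{1-\sigma}\sum_z\e\big(\Lambda(z|\Gamma)-\tfrac14\big)^2=\frac{2\theta^2+\theta^4}{1-\sigma}\le\frac72\theta^2.
\]
Hence $R^*\ge(1-r)/(4\kappa)\ge3/(49\theta^2)\ge\rho^4/(180\sigma)$.

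For the upper bounds, let $W$ attain $C(q_\sigma)$. Conditional independence gives
\[
\sigma(q-q_Xq_Y)=\e\big[(p_{X|W}-q_X)\otimes(p_{Y|W}-q_Y)\big].
\]
By the Cauchy--Schwarz and Pinsker inequalities,
\[
\sigma\tv{q-q_Xq_Y}\le2\sqrt{I(W;X)I(W;Y)}\le2C(q_\sigma).
\]
Now apply \eqref{eq:o1}. In the binary case, $C(\ds(\sigma))\ge\sigma/2$ and $C(p)\le\log2$. \hfill$\blacksquare$

\subsection{Proof of Corollary \ref{co:lim}}
We first show that a highly correlated Gaussian pair can replace Wyner's auxiliary variable, while keeping the output pmf exact.

\begin{lemma}\label{le:real}
Let $q$ have full support and let $\epsilon\in(0,1)$. There is $r_0<1$ such that for every $r\in[r_0,1)$ there is a chain $X-G_1-G_2-Y$, with $\ell=1$ and $(G_1,G_2)\sim\mu_r$, for which $(X,Y)\sim q$ and
\[
I(G_1G_2;XY)\le C(q)+\epsilon H(q).
\]
\end{lemma}

\emph{Proof:} Let $W$ attain $C(q)$, and let $\tau$ be a pmf on $\mathcal X\times\mathcal Y$. Divide the real line, in a fixed order, into intervals labeled by $w\in\mathcal W$ and by $z\in\mathcal X\times\mathcal Y$. Give them standard Gaussian measures $(1-\epsilon)p(w)$ and $\epsilon\tau(z)$, respectively. On the interval $w$, the two channels are $p(x|w)$ and $p(y|w)$. On the interval $z=(x,y)$, they output $x$ and $y$. Let $q_{r,\tau}$ be the output pmf when the inputs have correlation $r$. It is continuous in $\tau$, and for identical inputs it equals $q_{1,\tau}=(1-\epsilon)q+\epsilon\tau$.

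For every threshold and every $b>0$, the probability that the threshold separates $G_1$ from $G_2$ is at most $b+\Pr\{|G_1-G_2|>b\}$. The number of intervals is fixed, so $q_{r,\tau}\to q_{1,\tau}$ uniformly in $\tau$ as $r\to1$. Choose $r_0$ so that all entries differ by at most $\epsilon q_{\min}$ for $r\ge r_0$. Then
\[
\tau\mapsto q+(q_{1,\tau}-q_{r,\tau})/\epsilon
\]
is a continuous map of the probability simplex into itself. Brouwer's theorem gives a fixed point, and at this point $q_{r,\tau}=q$. Finally,
\begin{align*}
I(G_1G_2;XY)&=H(q)-H(X|G_1)-H(Y|G_2)\\
&=H(q)-(1-\epsilon)(H(q)-C(q))\le C(q)+\epsilon H(q).\quad\blacksquare
\end{align*}

Now fix an injective $\phi_0:\mathcal K\to\mathbb R$ such that $\phi_0(K)$ has mean zero and variance one, and let $B_0=\max|\phi_0|$. For large $\nu$, standardizing $\phi_0$ under the two marginals of $p_\nu$ gives a feature pair with $\rho_\nu\to1$ and $B_\nu\to B_0$. Let $J_\nu$ be the corresponding function $J$, and let $J_0$ be the one for $(K,K)$ and $(\phi_0,\phi_0)$. By compactness, $\liminf_\nu J_\nu(\eta)\ge J_0(\eta)$.

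If $K'$ has the law of $K$ and $|\e[\phi_0(K)\phi_0(K')]|=1$, then $\phi_0(K)=\pm\phi_0(K')$ with a fixed sign. So $K'$ determines $K$. By compactness again, $J_0(\eta)\to H(K)$ as $\eta\to1$.

Given $\epsilon\in(0,1)$, choose the parameters in the following order. Take $\eta<1$ with $J_0(\eta)\ge H(K)-\epsilon$. Take $r_0$ from Lemma \ref{le:real}, and an integer $N\ge2$ with $(N-1)/(N+1)>r_0$. Then take $d\ge3$ so large that
\[
\frac{2/(N+1)}{4B_0^2|\mathcal X||\mathcal Y|\eta^{d-2}}>\frac{H(K)}{C(q)},
\]
and set $k=Nd$. By \eqref{eq:r}, $r_\nu\to(N-1)/(N+1)$, so Lemma \ref{le:real} applies for large $\nu$. Since $0\le\Lambda\le1$, we have $\kappa\le|\mathcal X||\mathcal Y|$. Theorem \ref{th:in} now gives
\[
\liminf_{\nu\to\infty}R^*(p_\nu,q)\ge\frac{H(K)-\epsilon}{C(q)+\epsilon H(q)}.
\]
Let $\epsilon\to0$. The matching upper bound follows from \eqref{eq:o1}, because $C(p_\nu)\le H_{p_\nu}(U)\to H(K)$. \hfill$\blacksquare$

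\section{Converse}
Let $R>0$, and take $(n,m)$ codes with $m=\lceil nR\rceil$ and $\epsilon_n=\tv{p_{X^mY^m}-q^m}\to0$. By Pinsker's inequality, this covers codes with vanishing divergence.

The proof of \eqref{eq:o1} is Wyner's converse combined with data processing. Let $W$ attain $C(p)$, and extend the source to i.i.d.\ triples $(W_i,U_i,V_i)$. Then $X^m-W^n-Y^m$ is a Markov chain. Let $q_j$ be the pmf of $(X_j,Y_j)$, so that $\tv{q_j-q}\le\epsilon_n$. We have
\begin{align*}
nC(p)&=I(W^n;U^nV^n)\ge I(W^n;X^mY^m)\\
&\ge H(X^mY^m)-\sum_{j=1}^mH(X_jY_j|W^n)\\
&\ge H(X^mY^m)-\sum_{j=1}^m\big(H(q_j)-C(q_j)\big)\\
&\ge mC(q)-o(m).
\end{align*}
The third line uses $X_j-W^n-Y_j$. The last line uses the lower semicontinuity of $C$, the continuity of $H$, and the bound $H(X^mY^m)\ge mH(q)-m\epsilon_n\log(|\mathcal X||\mathcal Y|)-\log2$. This proves \eqref{eq:o1}.

For \eqref{eq:o2}, put $N=N_p(t)$ and $M=N_q(t)$. We may assume $M\ge1$, so that $\sigma=\rho_M(q)>t$. Let $f_i(x)$ and $g_i(y)$, $i\in[1:M]$, be the corresponding singular functions of $q$. They have mean zero, each family is orthonormal, and $\e[f_i(X)g_{i'}(Y)]=\rho_i(q)\mathbf 1\{i=i'\}$. For a unit vector $a\in\mathbb R^{m\times M}$ define
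\[
\Phi_a=\sum_{j,i}a_{ji}f_i(X_j),\qquad\Psi_a=\sum_{j,i}a_{ji}g_i(Y_j).
\]
Under $q^m$, both variables have second moment one, and $\e[\Phi_a\Psi_a]\ge\sigma$. Each is a sum over $j$ of independent centered terms, bounded in absolute value by a constant $b=b(q)$. Their fourth moments are therefore at most $3+b^2$.

Let $\hat\Phi_a$ and $\hat\Psi_a$ be these variables clipped to $[-T,T]$. Under $q^m$, clipping changes each of them by at most $\sqrt{3+b^2}/T$ in $L^2$. Passing from $q^m$ to the law induced by the code, we obtain for every $a$
\begin{equation}\label{eq:clip}
\e[\hat\Phi_a\hat\Psi_a]\ge\sigma-\frac{2\sqrt{3+b^2}}T-T^2\epsilon_n,\qquad
\e\hat\Phi_a^2,\ \e\hat\Psi_a^2\le1+T^2\epsilon_n.
\end{equation}

The singular functions of $p^n$ are products of those of $p$. A product with two or more nonconstant factors has singular value at most $\rho_1(p)^2\le t$. Hence the functions of $u^n$ with singular value above $t$, including the constant, span a space $\mathcal H$ of dimension $nN+1$.

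Map $a$ to the orthogonal projection of $\e[\hat\Phi_a|U^n]$ onto $\mathcal H$. This map is continuous and odd. If $mM\ge nN+2$, the Borsuk--Ulam theorem provides a unit vector $a$ at which it vanishes. For this $a$, the chain $X^m-U^n-V^n-Y^m$ and the singular value expansion of $p^n$ give
\[
\e[\hat\Phi_a\hat\Psi_a]=\e\big[\e[\hat\Phi_a|U^n]\,\e[\hat\Psi_a|V^n]\big]\le t(1+T^2\epsilon_n).
\]
Since $\sigma>t$, this contradicts \eqref{eq:clip} when $T$ is a large constant and $n$ is large. Thus $mM\le nN+1$ for all large $n$, and \eqref{eq:o2} follows. \hfill$\blacksquare$

\end{document}
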